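\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\px}{\mathbf x}
\newcommand{\Sync}{\mathrm{Sync}}
\newcommand{\Yon}{\mathsf{Yon}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Mch}{\mathsf{Mch}}
\newcommand{\Rob}{\mathsf{Rob}}
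\newcommand{\Pc}{\mathsf{Pc}}
\newcommand{\pin}{p^{\mathrm i}}
\newcommand{\pout}{p^{\mathrm o}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator*{\colim}{colim}

\title{Compositional Determinism and Totality without Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schultz, Spivak and Vasilakopoulou model open systems as spans of interval sheaves. They show that totality and determinism survive arbitrary wiring if every component has a uniform output delay. Here that sufficient condition is replaced by necessary and sufficient ones. All networks built from a class of machines are deterministic if and only if the branchings of signals can be linearly ordered so that the outputs of each machine branch later than one of its inputs. The maximal deterministic algebras correspond bijectively to such orders. For finitely branching, extensible signals, the maximal algebras of total and deterministic machines are classified as well. For totality alone there is no effective criterion, since the problem is undecidable for a single finite machine. Finally, for each of the three properties, the machines that retain it in feedback with every environment are characterized.
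\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A network may fail to run although each of its parts accepts every input, and it may run in several ways although each part is deterministic. The aim of this paper is to determine which collections of components are free of these defects, however they are wired together.

We work in the framework of Schultz, Spivak and Vasilakopoulou \cite{SSV}. A signal type is a sheaf on time intervals, and a \emph{machine} is a span $A\leftarrow S\to B$ of input, state and output sheaves. Machines form an algebra $\Mch$ over the operad of wiring diagrams. The central theorem of \cite{SSV} says that total machines, deterministic machines, and machines with both properties form subalgebras, provided that they are \emph{inertial}: for some $\epsilon>0$, the present state must fix the output for the next $\epsilon$ units of time. See \cite[Proposition 4.3.2]{SSV}, and \cite[Theorem 5.2.12]{SSV} for the general form. Its authors point out that the hypothesis is not necessary. It excludes an integrator, and even a timer which reports whether a deadline was met.

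Let us call a class of machines \emph{safe} for one of the three properties if every network built from it has the property. Our description of safe classes rests on two local features of a sheaf. A \emph{fork} is a pair of signals at the instant when they part, and an \emph{end} is a signal at an instant when it cannot be continued, as in a blow-up or a Zeno accumulation of events. The results are as follows.
\begin{enumerate}
\item An arbitrary class of machines is safe for determinism if and only if the forks can be linearly ordered so that, whenever two runs of a machine part, some input fork precedes all output forks (Theorem~\ref{thm:d}). This gives a bijection between orderings of forks and maximal deterministic subalgebras of $\Mch$ (Theorem~\ref{thm:maxd}).
\item Suppose that each machine has finitely many possible instantaneous responses. Then a class of total and deterministic machines is safe for both properties if and only if it admits such an ordering of forks and a similar ordering of ends (Theorem~\ref{thm:td}). The finiteness assumption cannot be dropped. For finitely branching, extensible types we again list all maximal subalgebras (Theorem~\ref{thm:maxtd}).
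\item For finite discrete machines these two criteria take polynomial time to check. Safety for totality is undecidable (Theorem~\ref{thm:undec}), so it has no criterion of this sort.
\item For each of the three properties, and for arbitrary sheaves, we characterize the \emph{robust} machines, which retain the property in feedback with every environment that has it (Theorems~\ref{thm:robd} and~\ref{thm:robt}). They form a subalgebra that can be adjoined to every safe class, and it is the largest such class that is invariant under isomorphisms of port types. In continuous time, each of the three strictly contains its counterpart in \cite{SSV}.
\end{enumerate}
Items (1), (2) and (4) hold in continuous, discrete and synchronous time.

\subsection*{Related work and future goals}

The framework of \cite{SSV} has been applied to contracts \cite{SpSV} and to event-based systems \cite{ZSCF}. We know of no earlier necessary and sufficient condition for safety within it. D'Angelo and Libkind \cite{DL} accommodate instantaneous dependence in discrete time by forbidding certain wirings, whereas we keep all wirings and ask which machines are admissible.

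The closest earlier results concern strictly contracting functions on signals. Their fixed point theory is due to Priess-Crampe and Ribenboim \cite{PR}, Naundorf \cite{Nau}, and Matsikoudis and Lee \cite{ML}. The last authors also characterize strict contraction by the fixed points of composites with causal functions, on spherically complete domains where existence is concerned. Theorem~\ref{thm:robd}(1) is the sheaf version of their uniqueness statement, and Theorem~\ref{thm:robd}(2) identifies what must be added without completeness. In those works the distance between signals is given by time. In Chapter~\ref{ch:orders} the order is produced from the class, so the theorems there are converses to a contraction principle, in the spirit of Bessaga \cite{Bes}. For memoryless discrete machines, unique solvability of all networks is essentially the notion of an iterative algebra \cite{Nel}.

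Several tools are borrowed. The finite case of Lemma~\ref{lem:order} is the feasibility criterion for AND/OR precedence constraints \cite{MSS}. Theorem~\ref{thm:undec} reduces from the periodic tiling problem \cite{GK}, in the manner of undecidability proofs for locally checkable labelings \cite{NS}. Defining a class by testing against all environments is the method of orthogonality \cite{HS}. The use of a game to exclude Zeno behavior compositionally is familiar from receptiveness \cite{AH}, although the game in Section~\ref{sec:char} is a different one.

We do not classify the maximal total and deterministic subalgebras for infinitely branching types. Example~\ref{ex:succ} shows that ordering forks and ends is not enough there.

\subsection*{Plan of the paper}

Chapter~\ref{ch:machines} recalls machines and reduces determinism, with or without totality, to a condition at single instants. Chapter~\ref{ch:orders} proves the order criteria and the classifications. Chapter~\ref{ch:decide} treats decidability. Chapter~\ref{ch:robust} describes robust machines and compares them with inertial ones.

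\section{Machines and their instantaneous behavior}\label{ch:machines}

After fixing terminology, we attach to each sheaf a few functions between sets which record what can happen at one instant. We then construct the test machines used in later chapters.

\subsection{Background on machines and networks}

A \emph{continuous interval sheaf} $A$ has a set $A(\ell)$ of sections for each real $\ell\geq0$, with restriction maps to subintervals. Elements of $A(0)$ are \emph{germs}, and two sections whose adjacent endpoint germs agree have a unique concatenation. With lengths in $\NN$ one obtains \emph{discrete} sheaves, which are graphs with their paths. A \emph{synchronous} sheaf is a continuous sheaf over the sheaf of phases $\Sync$, where $\Sync(\ell)=\RR/\ZZ$ and restriction translates the phase. Throughout, $\cE$ is one of these three toposes, and products are taken in $\cE$. We work in a universe, so that choice and compactness apply to classes of machines.

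We write $|x|$ for the length of a section, $x|_r$ for its prefix of length $r$, and $x\preceq x'$ if $x$ is a prefix of $x'$. A \emph{half-open section} of length $\ell\in(0,\infty]$ is a compatible family $(x|_r)_{r<\ell}$. For finite $\ell$, a \emph{limit} of it is a section of length $\ell$ with these prefixes. A sheaf is \emph{extensible} if every germ starts sections of all lengths. The \emph{clock} $\Yon_\ell$ is the sheaf of subintervals of $[0,\ell]$, with whichever initial phase the context requires in the synchronous case.

\begin{definition}[{\cite[\S\S4.2, 4.4]{SSV}}]\label{def:td}
A map $S\to A$ is \emph{total} (t), \emph{deterministic} (d), or both (td), if
\[
S(\ell)\longrightarrow S(0)\times_{A(0)}A(\ell)
\]
is respectively surjective, injective, or bijective for all $\ell$. Here sections are sent to their initial germs.
\end{definition}

Each property $\px\in\{\mathrm t,\mathrm d,\mathrm{td}\}$ is stable under composition, base change and products. By concatenation, a total map allows any section of $S$ to be extended along any extension of its image.

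Fix a class of objects of $\cE$, called \emph{types}. A \emph{machine} has finitely many typed input and output ports, and a map $p=(\pin,\pout)\colon S\to A\times B$, where $A$ and $B$ are the products of the input and output types. Sections of $S$ are called \emph{runs}. We say that a machine has property $\px$ if $\pin$ does. Unlike \cite{SSV}, we do not include inertia in this phrase.

A machine is \emph{inertial} if, for some $\epsilon>0$, its output map factors as $\bar p\colon S\to\Ext_\epsilon B$ followed by the prefix map $\Ext_\epsilon B\to B$, where $\Ext_\epsilon B(\ell)=B(\ell+\epsilon)$. Naturality of $\bar p$ then gives
\begin{equation}\label{eq:inertia}
\pout(\sigma')\preceq\bar p(\sigma)\qquad\text{whenever }\sigma\preceq\sigma'\text{ and }|\sigma'|\leq|\sigma|+\epsilon.
\end{equation}

\begin{definition}
A \emph{network} over a class $\cK$ consists of finitely many machines from $\cK$, with repetitions allowed, and finitely many typed external inputs. Each input port of each machine is assigned a source of the same type, which is an output port or an external input. Let $Y$ be the product of the external types. The state sheaf of the network is the subobject $T\subseteq Y\times\prod_kS_k$ on which every input agrees with its source.

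The class $\cK$ is \emph{$\px$-safe} if $T\to Y$ has property $\px$ for every network over $\cK$.
\end{definition}

Together with a choice of exposed outputs, this is the action of wiring diagrams on $\Mch$. A network of networks is a network, so $\cK$ is $\px$-safe exactly when the subalgebra it generates consists of machines with property $\px$. By Zorn's lemma every safe class lies in a maximal one. The maximal $\px$-safe classes are thus the maximal full subalgebras of machines with property $\px$.

\subsection{Pasts and steps}

In continuous time, two signals can part just after an instant or exactly at it. We need to record both possibilities.

\begin{definition}
For a continuous sheaf $A$, write $A[a,b]$ and $A[a,b)$ for its sections and half-open sections placed on those intervals, and set
\[
A^+=\colim_{\epsilon\to0}A[0,\epsilon],\quad A_+=A(0),\qquad
A^-=\colim_{\epsilon\to0}A[-\epsilon,0],\quad A_-=\colim_{\epsilon\to0}A[-\epsilon,0).
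\]
For each \emph{kind} $\kappa\in\{+,-\}$, restriction gives a map $A^\kappa\to A_\kappa$, sending a \emph{step} to its \emph{past}.

In discrete time there is only the kind $+$, and $A^+\to A_+$ is the source map from edges to vertices. In synchronous time a kind is a sign together with a phase, and we take the steps and pasts having that phase at time $0$.
\end{definition}

Filtered colimits of sets commute with finite limits, so the functors $(-)^\kappa$ and $(-)_\kappa$ preserve finite limits. In particular, a step of a network is a tuple of steps of its machines and external inputs that agree along the wires, and likewise for pasts.

\begin{proposition}\label{prop:local}
A map $S\to A$ is deterministic (resp.\ total and deterministic) if and only if
\[
h^\kappa\colon S^\kappa\longrightarrow S_\kappa\times_{A_\kappa}A^\kappa
\]
is injective (resp.\ bijective) for every kind $\kappa$.
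\end{proposition}

\begin{proof}
The discrete case is an induction on length, and the synchronous case follows from the continuous one by taking fibers.

In continuous time, $h^+$ is a filtered colimit of the maps of Definition~\ref{def:td}, and $h^-$ is a filtered colimit of the maps
\[
S[-\epsilon,0]\longrightarrow S[-\epsilon,0)\times_{A[-\epsilon,0)}A[-\epsilon,0].
\]
These are injective if $S\to A$ is deterministic. If it is also total they are surjective, because the lift starting from the given germ at $-\epsilon$ must extend the given half-open section. This proves necessity.

Suppose that both $h^\kappa$ are injective, and that $\sigma\neq\sigma'$ lift $x\in A(\ell)$ from the same germ. The set of $r$ with $\sigma|_r=\sigma'|_r$ is either $[0,t]$ with $t<\ell$, or $[0,t)$ with $0<t\leq\ell$. Injectivity of $h^+$ in the first case, and of $h^-$ in the second, shows that $\sigma$ and $\sigma'$ have the same step at $t$. By uniqueness of concatenation they agree on a larger set, a contradiction.

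Suppose that both $h^\kappa$ are bijective, and fix a germ of $S$ over $x|_0$. Lifts of the prefixes of $x$ from this germ are unique, hence compatible. If $x$ has no lift, the set of $r$ for which $x|_r$ lifts has one of the same two forms. Surjectivity of $h^+$ or $h^-$, followed by concatenation, enlarges it, again a contradiction.
\end{proof}

\begin{definition}
A \emph{fork} of $A$ is an unordered pair of distinct steps with the same past. An \emph{end} of $A$ is a past which has no step. Forks and ends are regarded as labeled by their sheaf and their kind.
\end{definition}

An end of sign $+$ is a germ starting no section of positive length. An end of sign $-$ is represented by a half-open section without a limit.

\begin{example}\label{ex:pc}
Let $\Pc(\ell)$ consist of the right-continuous functions $[0,\ell]\to\{0,1\}$ with finitely many jumps. The sheaf $\Pc$ has exactly two forks, both of kind $-$: a signal that has been $0$ may or may not jump, and similarly for $1$. Its ends are the Zeno pasts, in which jumps accumulate.
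\end{example}

\subsection{Machines from causal maps}\label{sec:causal}

Let $Q$ be a set of sections of a sheaf $C$ that is closed under prefixes. Define
\[
\widetilde Q(r)=\{w\in Q\mid |w|\geq r\},
\]
and let the restriction of $w$ to $[a,b]\subseteq[0,r]$ be its prefix of length $|w|-r+b$. Thus $w$ stands for its last $r$ units of time, with their history remembered. This is a sheaf, since the concatenation of compatible $w_1$ and $w_2$ is $w_2$. Forgetting the history gives a map $\widetilde Q\to C$. If all lengths in $Q$ are at most $\ell$, then $w\mapsto[\,|w|-r,|w|\,]$ gives a map $\widetilde Q\to\Yon_\ell$. The forks of $\widetilde Q$ are the branchings of the tree $(Q,\preceq)$.

A \emph{causal map} $g$ from $A$ to $B$ assigns to each section $z$ of $A$ with a fixed initial germ a section $g(z)$ of $B$ of the same length and phase, compatibly with prefixes. If $Q$ is its graph, then $N_g=(\widetilde Q\to A\times B)$ is a total and deterministic machine. If $g$ is given only up to length $\ell$, we obtain a total and deterministic machine $N_g$ with input $\Yon_\ell\times A$.

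\begin{example}[Switch]\label{ex:switch}
Let $\Gamma$ be a set of steps of $A$ with a common past $a$, and let $v$ be a fork of $B$ of the same kind. Represent $v$ by $y,y'\in B(\ell)$, parting just after $0$ for sign $+$, and exactly at $\ell$ for sign $-$. For sign $+$, consider sections $z$ starting at $a$, and call $z$ \emph{active} if it has an initial step and that step lies in $\Gamma$. For sign $-$, represent $a$ by a half-open section $x$ of length $\ell$, shrinking $\ell$ if needed. Consider sections $z$ starting at $x|_0$, and call $z$ active if $z|_\ell$ exists and is a limit of $x$ whose last step lies in $\Gamma$.

Put $g(z)=y'|_{|z|}$ for active $z$, and $g(z)=y|_{|z|}$ otherwise. This is a causal map up to length $\ell$, because $y$ and $y'$ agree on prefixes too short to be active. If $B$ is extensible, we extend $y$ and $y'$ to infinite length and obtain a causal map for all lengths. In that case $N_g$ outputs no ends. It sends each fork to a pair of equal output steps, except for the forks separating active from inactive sections, which it sends to $v$.
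\end{example}

\begin{example}[Follower]\label{ex:follower}
Let $x$ and $y$ be half-open sections of $A$ and $B$ of the same finite length $\ell$ and phase, where $x$ has no limit. Choose $r_0<r_1<\cdots$ tending to $\ell$, and suppose that each $y|_{r_n}$ extends to a section $y_n$ of length $\ell$. Put $g(z)=y|_{|z|}$ if $z$ is a prefix of $x$. For any other $z$ starting at $x|_0$, there is a least $n=n(z)$ such that $z$ and $x$ differ on $[0,\min(|z|,r_n)]$, because $x$ has no limit. Put $g(z)=y_{n}|_{|z|}$.

Extending $z$ does not change $n(z)$, and $z|_r=x|_r$ implies $r<r_{n(z)}$. Hence $g$ is causal up to length $\ell$. If $B$ is extensible, we take the $y_n$ of infinite length and obtain a causal map for all lengths.

In that case $N_g$ sends every fork to a pair of equal output steps. Indeed, two inputs that have left $x$ before they part have the same $n$. Two that have not must part before time $\ell$, and by the inequality above their outputs both follow $y$ through the step in question. Moreover, the only past of $N_g$ whose output can be an end is the one represented by $(x,y)$.
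\end{example}

\section{Safe classes and linear orders}\label{ch:orders}

An inertial machine reacts strictly later than its input changes. We now show that every safe class behaves in this way, once time is refined by an order on what happens within one instant.

\subsection{Inertia with respect to an order}

Let $\omega=\{\sigma,\sigma'\}$ be a fork of the state sheaf of a machine. At each port, the images of $\sigma$ and $\sigma'$ either coincide or form a fork. Let $\In(\omega)$ and $\Out(\omega)$ be the finite sets of forks arising at the input and output ports respectively. Similarly, for an end $\omega$ of the state sheaf, let $\In(\omega)$ and $\Out(\omega)$ consist of those of its images at the ports that are ends.

\begin{definition}
An \emph{ordering of forks} is a choice, for each kind, of a linear order on the forks of that kind of all the types. A machine is \emph{$<$-inertial} if
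\[
\min\In(\omega)<\min\Out(\omega)
\]
for every fork $\omega$ of its state sheaf, where $\min\emptyset=\infty$. Orderings of ends, and inertia with respect to them, are defined in the same way.
\end{definition}

The inequality forces $\In(\omega)\neq\emptyset$, which for forks is just determinism. Call a nonempty finite family of pairs of sets $(I_k,O_k)$ \emph{self-supporting} if $\bigcup_kI_k\subseteq\bigcup_kO_k$.

\begin{lemma}\label{lem:order}
Let $\cH$ be a family of pairs $(I,O)$ of finite subsets of a set $V$. There is a linear order on $V$ with $\min I<\min O$ for all $(I,O)\in\cH$ if and only if $\cH$ has no self-supporting subfamily.
\end{lemma}

\begin{proof}
Given such an order and a nonempty finite subfamily, choose a member $(I,O)$ with least $\min O$. Then $\min I$ is an element of $V$ outside $\bigcup_kO_k$.

For the converse, first let $\cH$ be finite and use induction. If $\cH$ is nonempty, some $v$ lies in an $I$ and in no $O$. Take an order that works for the pairs with $v\notin I$. These pairs do not involve $v$, so we may move $v$ to the bottom, and the new order works for all pairs. In general, the linear orders form a compact subset of $2^{V\times V}$, on which each pair imposes a closed condition.
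\end{proof}

\subsection{Deterministic algebras}

\begin{theorem}\label{thm:d}
A class $\cK$ of machines is $\mathrm d$-safe if and only if there is an ordering of forks $<$ for which every member of $\cK$ is $<$-inertial.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:order}, it suffices to prove that $\cK$ is unsafe exactly when there are forks $\omega_k$ of members of $\cK$, all of one kind, such that the pairs $(\In\omega_k,\Out\omega_k)$ are self-supporting.

Suppose that a network is not deterministic. By Proposition~\ref{prop:local}, it has two distinct steps with the same past and the same external input. Let the $\omega_k$ be the resulting forks in those machines where the two steps differ. There is at least one. A fork in $\In\omega_k$ also appears at the source of its port. That source is not external, so it is an output of a machine where the two steps differ. Hence the family is self-supporting.

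Conversely, let the forks $\omega_k=\{\sigma_k,\sigma_k'\}$ of machines $M_k$ be self-supporting. Take two copies of each $M_k$, carrying the ordered pairs $(\sigma_k,\sigma'_k)$ and $(\sigma'_k,\sigma_k)$. Every port of every copy then carries an ordered pair of steps $(\alpha,\alpha')$. Wire an input port with $\alpha=\alpha'$ to a new external input carrying $\alpha$. Wire an input port with $\alpha\neq\alpha'$ to an output port carrying the same ordered pair. One exists, since the family is self-supporting and both orientations are present.

The first entries and the second entries now form two distinct steps of a network, with the same past and the same external input. By Proposition~\ref{prop:local} the network is not deterministic.
\end{proof}

Write $\Mch^<$ for the class of all $<$-inertial machines.

\begin{theorem}\label{thm:maxd}
For any class of types, the assignment ${<}\mapsto\Mch^<$ is a bijection from orderings of forks to maximal subalgebras of deterministic machines.
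\end{theorem}

\begin{proof}
By Theorem~\ref{thm:d}, the classes $\Mch^<$ are safe and every safe class lies in one of them. It remains to show that $\Mch^<\not\subseteq\Mch^{<'}$ for distinct orderings.

Choose forks $u$ of $A$ and $v$ of $B$, of the same kind, with $u<v$ and $v<'u$. Represent them by sections $x,x'$ and $y,y'$ of a common length $\ell$, parting just after $0$ or exactly at $\ell$ according to the sign. Let $Q$ consist of the prefixes of $(x,y)$ and $(x',y')$. The machine $\widetilde Q\to A\times B$ has exactly one fork $\omega$, with $\In\omega=\{u\}$ and $\Out\omega=\{v\}$. It is $<$-inertial and not $<'$-inertial.
\end{proof}

For instance, with $\Pc$ as the only type there are exactly two maximal deterministic subalgebras. The next example recovers the classical condition that the instantaneous gain be less than one \cite{Wil}.

\begin{example}\label{ex:ode}
Take as types the sheaves of continuous paths in Euclidean spaces, with points as germs. All their forks have kind $+$. For a fork $u=\{x,x'\}$, put $\delta_u(t)=\max_{[0,t]}\|x-x'\|$ for small $t$. Fix an ultrafilter on $(0,1)$ converging to $0$. Declare $u<v$ if $\delta_u>\delta_v$ on a set in the ultrafilter, and extend this partial order to a linear one.

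Consider a deterministic machine such that, at each fork, the largest output deviation is less than the largest input deviation for all small $t>0$. It is $<$-inertial, since a single input port attains the maximum on a set in the ultrafilter. This applies to every system $\dot s=f(x,s)$, $y=h(s)$ with $f$ and $h$ locally Lipschitz, for which Gronwall's inequality bounds the ratio of the deviations by $O(t)$.
\end{example}

\subsection{Total and deterministic algebras}

Call a machine \emph{finitely responsive} if, for each past of its state sheaf, the steps with that past have only finitely many different outputs. Call a type \emph{finitely branching} if each past has finitely many steps. Finite graphs and $\Pc$ are finitely branching, and any machine with finitely branching output types is finitely responsive.

\begin{theorem}\label{thm:td}
A class $\cK$ of total and deterministic machines is $\mathrm{td}$-safe if and only if
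\begin{enumerate}
\item its members are inertial for a common ordering of forks,
\item its members are inertial for a common ordering of ends, and
\item its members that are not finitely responsive form a $\mathrm{td}$-safe class.
\end{enumerate}
In particular, for finitely responsive machines, (1) and (2) are necessary and sufficient.
\end{theorem}

\begin{proof}
Condition (1) is necessary by Theorem~\ref{thm:d}, and (3) is clearly necessary. If (2) fails, Lemma~\ref{lem:order} gives a self-supporting family of ends $s_k$ of machines $M_k$, all of one kind. Wire each input port whose past is an end to an output port with the same past, and wire the other input ports to new external inputs. The $s_k$ define a past of this network which has no step, although its external input has one. So $\cK$ is unsafe by Proposition~\ref{prop:local}.

Assume (1)--(3). All networks over $\cK$ are deterministic by Theorem~\ref{thm:d}. Fix a network, a past $t$ of it with components $s_k$, and a step $u$ of $Y$ over the external part of $t$. We must find a step of the network over $t$ and $u$.

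First, no $s_k$ is an end. An end at an input port cannot come from an external input, because $u$ exists. It therefore comes from an output of a machine whose own past is an end. So the ends among the $s_k$, if there were any, would be self-supporting, contrary to (2).

Let $Z$ be the set of tuples of steps at the output ports of the finitely responsive machines, with the pasts prescribed by $t$. We have just seen that $Z\neq\emptyset$. Cut the wires leaving these ports, and feed them with some $z\in Z$ instead. By (3), the network formed by the remaining machines has a unique step compatible with $t$, $u$ and $z$. Every input of a finitely responsive machine now carries a step, so each of these machines has a unique step as well. Let $F(z)\in Z$ be the tuple of their outputs. A fixed point of $F$ gives the step we want.

Since $F$ has finite image, it has a periodic orbit $(z_j)_{j\in\ZZ/m}$, with $F(z_j)=z_{j+1}$. Take $m$ copies of the cut network with shared external inputs, and feed the cut wires of copy $j+1$ from the outputs of copy $j$. This is a network over $\cK$, and it has a past equal to $t$ in each copy. Feeding $z_j$ to copy $j$ gives a step over this past and $u$. Feeding $z_{j+1}$ to copy $j$ gives another. By determinism the two coincide, so $z_0=z_1$ is a fixed point.
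\end{proof}

\begin{example}\label{ex:succ}
Condition (3) cannot be omitted. Let $A$ be the graph with one vertex and edge set $\NN$, and consider the memoryless machine $n\mapsto n+1$. It has no ends, and it is inertial for the lexicographic order on forks $\{m<n\}$. Its feedback loop has no edge.

Nor can (2) be omitted. The follower from a Zeno section of $\Pc$ to itself satisfies (1) and (3), but it has an end $\omega$ with $\In\omega=\Out\omega$.
\end{example}

\begin{remark}
The proofs of Theorems~\ref{thm:d} and~\ref{thm:td} use only Proposition~\ref{prop:local} and the preservation of finite limits by steps and pasts. They therefore hold in every regular category $\mathcal C$ with an extension structure $(\Ext_e)_{e\in E}$, the setting of \cite[\S5.2]{SSV}. Take as kinds the pairs $\kappa=(U,e)$ with $U\in\mathcal C$, and put $A^\kappa=\mathcal C(U,\Ext_eA)$ and $A_\kappa=\mathcal C(U,A)$. Proposition~\ref{prop:local} is then an instance of the Yoneda lemma.
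\end{remark}

To list the maximal algebras, let $\Pi_\kappa$ be the lattice of equivalence relations on the steps of kind $\kappa$ of all types which relate only steps with the same past. We identify such a relation with the set of forks it contains. Given a chain $\cF_\kappa\subseteq\Pi_\kappa$ for each kind, call a machine \emph{$\cF$-inertial} if for each of its forks $\omega$ of kind $\kappa$ there is $\theta\in\cF_\kappa$ with
\[
\Out\omega\subseteq\theta\qquad\text{and}\qquad\In\omega\not\subseteq\theta.
\]
This says that at each instant the machine is a strict contraction for the generalized ultrametric defined by the chain.

\begin{theorem}\label{thm:maxtd}
Suppose that all types are finitely branching and extensible. The maximal subalgebras of total and deterministic machines correspond bijectively to pairs $(\cF,<)$, consisting of a maximal chain in each $\Pi_\kappa$ and an ordering of ends. The algebra of $(\cF,<)$ consists of the total and deterministic machines that are $\cF$-inertial and $<$-inertial.
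\end{theorem}

\begin{proof}
\emph{These classes are safe.} Given finitely many forks of one kind of $\cF$-inertial machines, the largest of their relations $\theta$ contains every $\Out\omega$ but not every $\In\omega$. So there is no self-supporting family, and Lemma~\ref{lem:order} and Theorem~\ref{thm:td} apply.

\emph{Every safe class $\cK$ lies in one of them.} Theorem~\ref{thm:td} supplies the ordering of ends. Fix a kind and finitely many pasts of members of $\cK$, and let $\omega$ range over the forks with these pasts. Let $G_0$ consist of all forks of this kind of the types, and put
\[
G_{n+1}=\bigcup\{\Out\omega\mid\In\omega=\{u\}\text{ for some }u\in G_n\}.
\]
The $G_n$ decrease and $G_1$ is finite. In an ordering of forks for $\cK$, each element of $G_{n+1}$ exceeds some element of $G_n$. Hence $G_n$ is empty for large $n$.

Let $\theta_n$ be the equivalence relation generated by $G_n$. We claim that $\In\omega\subseteq\theta_n$ implies $\Out\omega\subseteq\theta_{n+1}$. Indeed, the two input tuples of $\omega$ are joined by a sequence that changes one port at a time along a fork in $G_n$. Each tuple in the sequence is the input of a unique step with the past of $\omega$, because the machine is total and deterministic. At each output port, consecutive steps agree or form a fork in $G_{n+1}$. This proves the claim.

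Rank each fork by the largest $n$ for which it lies in $\theta_n$. This is a total preorder satisfying $\min\In\omega<\min\Out\omega$ for the chosen $\omega$, and
\[
\{\alpha,\gamma\}\geq\min\big(\{\alpha,\beta\},\{\beta,\gamma\}\big)
\]
for distinct steps $\alpha,\beta,\gamma$ with a common past. All these conditions are closed. By compactness, one total preorder satisfies them for all forks $\omega$ of this kind in $\cK$. Its upper sets form a chain in $\Pi_\kappa$, and the upper set $\{v\mid v>\min\In\omega\}$ serves as $\theta$ for $\omega$. Extend this chain to a maximal one.

\emph{Different pairs give incomparable classes.} If $\cF_\kappa\neq\cF'_\kappa$, maximality gives incomparable $\theta\in\cF_\kappa$ and $\theta'\in\cF'_\kappa$. Choose forks $u\in\theta'\setminus\theta$ and $v\in\theta\setminus\theta'$. Take the switch of Example~\ref{ex:switch} with output fork $v$, where $\Gamma$ is the $\theta$-class of one of the steps of $u$. It lies in the class of $(\cF,<)$: use $\theta$ for the forks sent to $v$, and the equality relation for the others. It sends $u$ to $v$, whereas any member of $\cF'_\kappa$ containing $v$ contains $\theta'$, and hence $u$. So it is not $\cF'$-inertial.

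If the orderings of ends differ, choose ends with $u<v$ and $v<'u$. They have sign $-$, by extensibility. The follower of Example~\ref{ex:follower} from $u$ to $v$ lies in the class of $(\cF,<)$ and is not $<'$-inertial.
\end{proof}

\begin{example}
In discrete time, let the only type be an alphabet of $n\geq1$ letters, viewed as a graph with one vertex. There are $\binom n2!$ maximal deterministic subalgebras. There are $n!\,(n-1)!/2^{n-1}$ maximal total and deterministic ones, one for each maximal chain of partitions of the alphabet.
\end{example}

\section{Totality and decidability}\label{ch:decide}

It is natural to hope for a similar criterion for totality alone. In this chapter we show that finite machines already rule out any effective one. A discrete machine is \emph{finite} if its state sheaf and its types are finite graphs, given by lists of vertices and edges.

\subsection{The decidable cases}

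\begin{corollary}
For a finite list of finite machines, $\mathrm d$-safety and $\mathrm{td}$-safety are decidable in polynomial time.
\end{corollary}

\begin{proof}
Forks are pairs of edges with a common source, and ends are vertices without outgoing edges. To search for a self-supporting family, repeatedly delete a pair $(I,O)$ whose $I$ is not covered by the remaining sets $O$. Such a family exists exactly when some pair survives. A machine is total and deterministic exactly when the edges leaving each state have distinct inputs, and their number is the product of the out-degrees at the input ports. Now apply Lemma~\ref{lem:order} and Theorems~\ref{thm:d} and~\ref{thm:td}.
\end{proof}

\subsection{Totality is undecidable}

A \emph{tile set} is a finite set $\Theta$ with relations $H,V\subseteq\Theta^2$. A \emph{periodic tiling} is a map $(\ZZ/N)^2\to\Theta$, for some $N\geq1$, which sends each cell and its east neighbor to a pair in $H$, and each cell and its north neighbor to a pair in $V$. It is undecidable whether a tile set has a periodic tiling \cite{GK}.

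\begin{theorem}\label{thm:undec}
It is undecidable whether a single finite machine is $\mathrm t$-safe, even if all its graphs have one vertex.
\end{theorem}

\begin{proof}
Such a machine is a relation between finite alphabets. A network is total exactly when its constraints can be solved for every value of the external inputs. Given a tile set, we construct a machine that is safe if and only if there is no periodic tiling.

There are two types. A \emph{label} is a pair $(\theta_0,f)\in\Theta\times\ZZ/2$. A \emph{message} has a tile $\theta\in\Theta$, a color $c\in\{1,2,3,4\}$, and four bits $b,\mu,\mu_e,\mu_n\in\ZZ/2$. The machine reads a label and three messages $e,n,z$. It may output any message $m$ such that
\begin{equation}\label{eq:hard}
\theta(m)=\theta_0,\qquad c(m)\geq c(z),\qquad\mu_e(m)=\mu(e),\qquad\mu_n(m)=\mu(n),
\end{equation}
and such that either $b(m)=b(z)+f$ or one of the following \emph{excuses} holds:
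\begin{enumerate}[label=(\alph*)]
\item $c(e)\neq c(m)$ or $c(n)\neq c(m)$;
\item $(\theta_0,\theta(e))\notin H$ or $(\theta_0,\theta(n))\notin V$;
\item $\mu_n(e)\neq\mu_e(n)$.
\end{enumerate}
In a network all labels are external. Call the copies of the machine \emph{nodes}, and write $e(v),n(v),z(v)$ for the sources of the message ports of a node $v$.

Suppose that there is a periodic tiling. Take the cells of $(\ZZ/N)^2$ as nodes. Let $e$ and $n$ be the east and north neighbors, and let $z$ permute all the nodes in one cycle. Label the nodes by the tiling, with $f=1$ at exactly one node. In a solution the color is constant by \eqref{eq:hard}, so (a) never holds. Neither does (b). Nor does (c), since both sides are the bit $\mu$ of the northeast neighbor. Summing $b(m)=b(z)+f$ over all nodes gives $0=1$. Hence the machine is unsafe.

Suppose that there is no periodic tiling, and fix a network and values of its external inputs. The partial map $z$ on nodes has disjoint cycles. We shall arrange an excuse on each of them. Give color $4$ to every node outside the cycles. Each cycle will receive a constant color in $\{1,2,3\}$, so that the inequality in \eqref{eq:hard} holds.

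For each cycle $C$ that is not closed under $e$ and $n$, select a source $e(v)$ or $n(v)$ outside $C$, with $v\in C$. Require the color of $C$ to differ from the color of that source. These requirements can all be met. Since each cycle makes at most one selection, some cycle is selected by at most one other. Remove it, color the rest by induction, and restore it with a color avoiding at most two values. Every cycle that is not closed now has excuse (a).

Let $C$ be closed under $e$ and $n$, and suppose that (b) holds nowhere on $C$. Then $e$ and $n$ do not commute on $C$. For if they did, choose $N\geq1$ with $e^N$ and $n^N$ idempotent on $C$, and choose $v_0\in e^Nn^N(C)$. Both $e^N$ and $n^N$ fix $v_0$, so the tiles at the nodes $e^in^j(v_0)$ would form a periodic tiling. Hence $n(e(v))\neq e(n(v))$ for some $v\in C$. Give these two nodes of $C$ different bits $\mu$, so that $v$ has excuse (c). The choices for different cycles do not interfere.

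Choose the remaining bits $\mu$ arbitrarily, and define $\theta,\mu_e,\mu_n$ by \eqref{eq:hard}. Put $b=0$ at one excused node of each cycle. At all other nodes the equation $b(m)=b(z)+f$ now defines $b$ without circularity. This solves the network.
\end{proof}

Unsafe finite machines can be enumerated by trying all networks. It follows that the safe ones cannot be enumerated. So $\mathrm t$-safety is not equivalent to the existence of any finite certificate that an algorithm can check.

\section{Robust machines}\label{ch:robust}

From now on every object of $\cE$ is a type. Since there are many maximal safe classes, we ask which machines can be used alongside any of them. This question has an exact answer for all three properties.

\subsection{Closure under feedback}

\begin{definition}
An \emph{$\px$-environment} for a machine $S\to A\times B$ is a map $E\to Y\times B$ with property $\px$, together with a map $E\to A$. The machine is \emph{$\px$-robust} if the \emph{loop}
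\[
S\times_{A\times B}E\longrightarrow Y
\]
has property $\px$ for every $\px$-environment. The class of such machines is denoted $\Rob^\px$.
\end{definition}

\begin{proposition}\label{prop:rob}
The class $\Rob^\px$ is a subalgebra of $\Mch$, and $\cK\cup\Rob^\px$ is $\px$-safe whenever $\cK$ is. It is the largest class with the latter property that is invariant under replacing the types of individual ports by isomorphic sheaves.
\end{proposition}

\begin{proof}
The unit machine is robust. Let $M_1$ and $M_2$ be robust, and let $E$ be an environment for their product. Regard $E$ as an environment for $M_2$ with external input $Y\times B_1$. The resulting loop is an environment for $M_1$, and closing it gives the loop of the product. So the product is robust.

A wiring diagram acts on a machine through maps $\phi^{\mathrm{in}}\colon A'\times B\to A$ and $\phi^{\mathrm{out}}\colon B\to B'$. Given an environment $E'$ for the rewired machine, put $E=E'\times_{B'}B$. The map $E\to Y\times B$ has property $\px$ by base change, and $\phi^{\mathrm{in}}$ gives a map $E\to A$. The two loops are isomorphic over $Y$. Thus $\Rob^\px$ is a subalgebra.

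In a network over $\cK\cup\Rob^\px$, let $S\to A\times B$ be the product of the robust machines. The others form a network over $\cK$ with external input $Y\times B$. Its state sheaf, with the map to $A$ given by the wires, is an $\px$-environment whose loop is the original network. This proves safety.

Finally, let $M$ belong to an invariant class that can be adjoined to every safe class, and let $E$ be an environment for $M$. We may assume that the input types of $M$ differ from its output types and from $Y$. Regard $E$ as a machine with the ports of $M$ reversed and a further input $Y$. No output of $E$ can feed an input of $E$, so networks over $\{E\}$ are base changes of powers of $E$. Hence $\{E\}$ is safe, and so is $\{E,M\}$. The loop is a network over this class, so $M$ is robust.
\end{proof}

\subsection{Characterizing robustness}\label{sec:char}

Following \cite{ML}, call a machine \emph{strictly contracting} if $\Out\omega=\emptyset$ for all its forks $\omega$. Call a half-open section of finite length $\ell$ \emph{escapable} if each of its prefixes extends to a section of length $\ell$. By concatenation, this depends only on the past that it represents.

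\begin{theorem}\label{thm:robd}
Let $M=(S\to A\times B)$ be a machine.
\begin{enumerate}
\item $M$ is $\mathrm d$-robust if and only if it is deterministic and strictly contracting.
\item $M$ is $\mathrm{td}$-robust if and only if it is total, deterministic and strictly contracting, and satisfies the following condition.
\begin{itemize}
\item[$(*)$] If the output of a past $s$ is an end of $B$, then $s$ has sign $-$, its output is escapable, and its input is not.
\end{itemize}
\end{enumerate}
If $A$ is extensible, $(*)$ says simply that $M$ never outputs an end.
\end{theorem}

\begin{proof}
We begin with necessity. The environment $E=A\times B$ with $Y=A$ shows that an $\px$-robust machine has property $\px$.

Suppose that $M$ is deterministic but not strictly contracting. Take runs $\sigma,\sigma'$ of length $\ell$ representing a fork, whose outputs $y,y'$ also represent a fork. So do their inputs $x,x'$. Example~\ref{ex:switch} gives a causal map $g$ from $B$ to $A$, up to length $\ell$, with $g(y)=x$ and $g(y')=x'$. Then $N_g$ is a $\mathrm{td}$-environment with $Y=\Yon_\ell$. Both $\sigma$ and $\sigma'$ give runs of its loop with the same initial germ and clock input. So $M$ is robust in neither sense.

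Suppose that $s$ violates $(*)$. If $s$ has sign $+$, its output germ starts no longer section. Sending that germ to the input germ of $s$ is a causal map up to length $1$, and its loop cannot advance from $s$.

Otherwise, represent $s$ by a half-open run $\sigma$ of length $\ell$, with input $x$ and output $y$. If $y$ is not escapable, we may discard an initial segment and assume that $y|_0$ starts no section of length $\ell$. Then $g(z)=x|_{|z|}$ is a causal map up to length $\ell$, and its loop has no run of length $\ell$ from $\sigma|_0$. In the remaining case $x$ is escapable, and we let $g$ be the follower from $y$ to $x$ of Example~\ref{ex:follower}. Every prefix of $\sigma$ gives a run of its loop. If the loop were total and deterministic, its run of length $\ell$ would extend all of them, and $y$ would have a limit. Thus in every case $M$ is not $\mathrm{td}$-robust.

For sufficiency in (1), take two steps of a loop with the same past and the same external input. They agree in $B$, because $M$ is strictly contracting. Hence they agree in $E$, then in $A$, and then in $S$. Now apply Proposition~\ref{prop:local}.

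For (2), it remains to find a step of the loop over a given past $(s,e)$ and a compatible step $u$ of $Y$. We claim that the output of $s$ is not an end. By $(*)$, it suffices to show for sign $-$ that an escapable output forces an escapable input. Represent the data by a half-open run $(\sigma,\eta)$ of length $\ell$, with image $(x,y)$ in $A\times B$, and by a section $u\in Y(\ell)$. If $y|_r$ extends to $y'\in B(\ell)$, totality of $E$ extends $\eta|_r$ over $(u,y')$. The output of this extension extends $x|_r$ to length $\ell$. This proves the claim.

Let $P_A$ and $P_B$ be the sets of steps over the input and output of $s$. Then $P_B\neq\emptyset$. By Proposition~\ref{prop:local}, the machine at $s$ defines a function $f\colon P_A\to P_B$, and the environment at $e$, with input $u$, defines $g\colon P_B\to P_A$. Since $f$ is constant, $fg$ has a fixed point. This gives the required step.
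\end{proof}

For extensible $A$, the conditions on the output in (2) say precisely that, for each kind, the square formed by $S^\kappa\to B^\kappa$ and $S_\kappa\to B_\kappa$ has a diagonal $S_\kappa\to B^\kappa$. This is the lifting form of inertia in \cite[\S4.2]{SSV}, with an infinitesimal in place of $\epsilon$.

For totality, the appropriate condition allows a machine to forecast its output wrongly, as long as it needs only finitely many corrections. Fix a germ $s\in S(0)$ and a length $\ell$. A \emph{position} is a section $(x,y)$ of $A\times B$ that starts at $p(s)$ and has length at most $\ell$. Let $R$ be the set of images of the runs of length $\ell$ from $s$. A round of the \emph{forecasting game} at $(x,y)$ has three moves.
\begin{enumerate}
\item The forecaster announces $y'\succeq y$ of length at most $\ell$.
\item The opponent answers with $x'\succeq x$ of the same length.
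\item The forecaster chooses the next position $w$, with $(x,y)\preceq w\preceq(x',y')$.
\end{enumerate}
The forecaster wins on reaching $R$, or if the opponent cannot answer, and loses all infinite plays.

Formally, put $W_0=R$. For an ordinal $\xi>0$, let $W_\xi$ consist of the positions at which some announcement allows the forecaster, whatever the answer, to move into $\bigcup_{\zeta<\xi}W_\zeta$. Let $W=\bigcup_\xi W_\xi$.

\begin{definition}
A machine is \emph{predictable} if the initial position $p(s)$ lies in $W$ for all $s$ and $\ell$.
\end{definition}

\begin{theorem}\label{thm:robt}
A machine is $\mathrm t$-robust if and only if it is predictable.
\end{theorem}

\begin{proof}
Let the machine be predictable and $E$ a total environment. Fix a germ $(s,e)$ of the loop and a compatible input $u\in Y(\ell)$. We prove the following by induction on $\xi$: if some run $\eta$ of $E$ from $e$, over a prefix of $u$, has image in $W_\xi$, then some run from $e$ over all of $u$ has image in $R$.

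This is clear for $\xi=0$. Otherwise let $y'$ be the announcement at the image of $\eta$. By totality, $\eta$ extends to a run $\eta'$ over $(u|_{|y'|},y')$. Its output is a legal answer, so some prefix of $\eta'$ has image in $W_\zeta$ with $\zeta<\xi$. This completes the induction. Starting with $\eta=e$, we obtain a run of $E$ over $u$ which has the same image as a run of $S$ from $s$. Hence the loop is total.

Conversely, suppose that $p(s)\notin W$ for some $s$ and $\ell$. Let $Q$ be the set of positions having no prefix in $W$. It is closed under prefixes and contains $p(s)$. Let $(x,y)\in Q$, and let $y'\succeq y$ have length at most $\ell$. Since $(x,y)\notin W$, there is an answer $x'$ such that no position between $(x,y)$ and $(x',y')$ lies in $W$. Thus $(x',y')\in Q$.

This shows that $\widetilde Q\to\Yon_\ell\times B$ is total, so $\widetilde Q$ is a $\mathrm t$-environment. A run of its loop from $(s,p(s))$ over the whole clock would give an element of $Q\cap R$, which is empty.
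\end{proof}

In discrete time, predictability says that every state $s$ has an output edge $\beta$ such that each input edge leaving $\pin(s)$ is the input of an edge from $s$ with output $\beta$. Necessity is the game with $\ell=1$, and sufficiency follows by forecasting one edge at a time.

\subsection{Comparison with inertial machines}

\begin{corollary}
Every inertial machine with property $\px$ is $\px$-robust. In continuous time the inclusion is strict for each $\px\in\{\mathrm t,\mathrm d,\mathrm{td}\}$.
\end{corollary}

\begin{proof}
By \eqref{eq:inertia}, applying $\bar p$ to a germ, or to the initial germ of a short half-open run, yields a step over the output past. This step is the output of every step with the given state past. So an inertial machine is strictly contracting and never outputs an end, and Theorem~\ref{thm:robd} covers d and td.

For t, at the image of a run $\sigma$ the forecaster announces $\bar p(\sigma)$, truncated at length $\ell$. By totality and \eqref{eq:inertia}, every answer gives the image of a longer run, and the forecaster moves there. This wins in $\lceil\ell/\epsilon\rceil$ rounds.

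For strictness, consider the following deadline timer. For a section $z$ of $\Pc$ starting at $1$, let $g(z)(t)=1$ if $t\geq1$ and $z$ equals $1$ throughout $[0,1)$, and let $g(z)(t)=0$ otherwise. The machine $N_g$ is total and deterministic. It is not inertial, since states arbitrarily close to time $1$ do not determine the output at time $1$.

It outputs no ends. It is also strictly contracting: all outputs agree before time $1$, and inputs that part at or after time $1$ give equal outputs. Finally, it is predictable. From an undecided state, forecast the output that results if the input remains $1$. If the answer has a zero at a time $r<1$, move to time $r$ and forecast $0$. From any other state the output is already known.
\end{proof}

\begin{example}
Systems as in Example~\ref{ex:ode} with globally Lipschitz $f$ and $h$ form a $\mathrm{td}$-safe class. Indeed, their networks have the same form, and the Picard--Lindel\"of theorem applies. By Proposition~\ref{prop:rob}, a single algebra of total and deterministic machines contains all these differential equations, the deadline timer, and the whole algebra $\Mch^{\mathrm{td}}$ of \cite{SSV}.
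\end{example}

\begin{example}
The inclusion $\Rob^{\mathrm t}\cap\Rob^{\mathrm d}\subseteq\Rob^{\mathrm{td}}$ is strict, in contrast with the inertial case. Use the sheaf of all functions to $\{0,1\}$, which has no ends. Let $t_n=1-2^{-n}$, and define a causal map by $g(z)(t_{n+1})=z(t_n)$, with value $0$ at all other times. The machine $N_g$ is strictly contracting, hence $\mathrm{td}$-robust. It is not predictable from its initial state with $\ell=1$. At any position of length less than $1$, the opponent can falsify a full forecast at a sample that is still to come.
\end{example}

We finish by extending the translations of \cite[Corollary 5.2.13]{SSV} to the larger algebras. They are induced by two functors to synchronous sheaves that preserve finite limits. One sends a continuous sheaf $X$ to $X\times\Sync$. The other sends a discrete sheaf $X$ to the sheaf
\[
\Sigma'_iX(\ell)=\bigsqcup_{r\in[0,1)}X\big(\lceil r+\ell\rceil\big),
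\]
whose sections of phase $r$ are the paths over the smallest integer interval containing $[r,r+\ell]$; see \cite[\S3.3]{SSV}.

\begin{proposition}
For each $\px$, both translations restrict to algebra maps from $\px$-robust machines to $\px$-robust synchronous machines.
\end{proposition}

\begin{proof}
The steps and pasts of $X\times\Sync$ at each phase are those of $X$, and so are the sections starting at a given germ. The conditions of Theorems~\ref{thm:robd} and~\ref{thm:robt} are therefore unchanged.

For $\Sigma'_iX$, the map from steps to pasts of sign $+$ and phase $0$ is the source map of $X$. For every other kind it is the identity of $X(1)$. Thus $\Sigma'_iX$ has the same forks and ends as $X$, and Proposition~\ref{prop:local} and Theorem~\ref{thm:robd} settle the cases d and td.

For t, the forecaster always announces up to the next integer time, or up to $\ell$ if that comes first. Between integer times the continuation is unique. At an integer time the forecaster announces the edge $\beta$ supplied by discrete predictability. Every answer gives the image of a longer run, so the game is won in finitely many rounds.
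\end{proof}

\end{document}
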